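\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cf}{\chi''_f}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}

\begin{document}
\title{Fractional total coloring beyond large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graphs of maximum degree $\Delta$ and large girth have fractional total
chromatic number close to $\Delta+1$, as conjectured by Reed. We identify
the obstruction that the girth excludes. For every $\varepsilon>0$ there
is $K$ such that the fractional total chromatic number is at most
$\Delta+1+\varepsilon$ unless some subgraph with at most $K\Delta$ vertices
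has average degree greater than $\Delta-K$. If, moreover, no neighborhood is
nearly complete, then the value is exactly $\Delta+1$. When such subgraphs
are allowed, we show that the fractional total chromatic number is NP-hard
to compute, and even to approximate within an absolute additive constant.
\end{abstract}

\section{Introduction}
A total coloring of a graph colors both its vertices and its edges so that
adjacent or incident elements receive different colors. At least $\Delta+1$
colors are needed if the maximum degree is $\Delta$. The central problem of
the area, due to Behzad~\cite{Beh} and Vizing~\cite{Viz}, asks whether one
more color always suffices.
\begin{conjecture}[Total Coloring Conjecture]\label{conj-tcc}
Every graph with maximum degree $\Delta$ has a total coloring with
$\Delta+2$ colors.
\end{conjecture}
Molloy and Reed~\cite{MoRe} obtained the bound $\Delta+10^{26}$. Recently,
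Uyar announced the bound $\Delta+4$, and Chen et al.\ announced
Conjecture~\ref{conj-tcc} for large $\Delta$; both results are reported
in~\cite{MW}. These upper bounds leave aside the question of which graphs
attain the lower bound $\Delta+1$. A recent preprint~\cite{Conf} addresses
it for graphs whose order is comparable to $\Delta$.

We study this question for the fractional total chromatic number $\cf$.
Here the upper bound has long been known, by a theorem of Kilakos and
Reed~\cite{KiRe}.
\begin{theorem}\label{thm-kr}
Every graph $G$ with maximum degree $\Delta$ satisfies $\cf(G)\le\Delta+2$.
\end{theorem}
Ito, Kennedy and Reed~\cite{IKR} showed that $K_{2n}$ and $K_{n,n}$ are the
only connected graphs for which equality holds. Reed conjectured that large
girth pushes $\cf$ to the other end of its range. This was established by
Kaiser, King and Kr\'al'~\cite{KKK} for $\Delta=3$ and for even $\Delta\ge4$,
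where they obtained the exact value $\Delta+1$, and by Kardo\v{s}, Kr\'al'
and Sereni~\cite{KKS} for odd $\Delta\ge5$.
\begin{theorem}\label{thm-girth}
For $\varepsilon>0$ and $\Delta\ge3$, all graphs $G$ with maximum degree
$\Delta$ and sufficiently large girth satisfy
$\cf(G)\le\Delta+1+\varepsilon$.
\end{theorem}

The extremal graphs $K_{2n}$ and $K_{n,n}$ have a much stronger property
than containing short cycles: they are $\Delta$-regular on $O(\Delta)$
vertices. We show that subgraphs of nearly this kind are the only reason for
$\cf$ to be bounded away from $\Delta+1$. For a positive integer $K$, call a
graph with maximum degree $\Delta$ \emph{$K$-sparse} if each of its nonempty
subgraphs with at most $K\Delta$ vertices has average degree at most
$\Delta-K$. Our two main theorems are the following.
\begin{theorem}\label{thm-approx}
For every $\varepsilon>0$ there is $K$ such that every $K$-sparse graph $G$
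with maximum degree $\Delta$ satisfies $\cf(G)\le\Delta+1+\varepsilon$.
\end{theorem}
\begin{theorem}\label{thm-exact}
For every $\delta>0$ there is $K$ such that the following holds. If $G$ is a
$K$-sparse graph with maximum degree $\Delta$ in which every neighborhood
spans at most $(1-\delta)\binom{\Delta}{2}$ edges, then $\cf(G)=\Delta+1$.
\end{theorem}
The constant $K$ does not depend on $\Delta$. A $K$-sparse graph has
$\Delta\ge K$, so for each $\varepsilon$ finitely many values of $\Delta$
remain the domain of Theorem~\ref{thm-girth}. For large $\Delta$ the
hypothesis is very weak. For instance, a $\Delta$-regular graph is
$K$-sparse if it has at least $2K\Delta$ vertices and spectral gap at least
$2K$. Theorem~\ref{thm-exact} applies, with an absolute constant $K$, to all
triangle-free $K$-sparse graphs. It also applies, for fixed $s$ and large
$\Delta$, to all graphs with no $K_{s,s}$ subgraph. In particular, girth
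five forces $\cf=\Delta+1$ for large $\Delta$ of either parity.

The hypotheses have the right form, as we show in Section~\ref{sec-dense}.
In Theorem~\ref{thm-approx}, the bound $K\Delta$ cannot be replaced by
$o(\Delta)$, and $\Delta-K$ cannot be replaced by $\Delta-o(1)$. The
condition on neighborhoods in Theorem~\ref{thm-exact} cannot be dropped.
Moreover, no efficiently computable description of $\cf$ should be expected
for the graphs that these theorems exclude.
\begin{theorem}\label{thm-hard}\leavevmode
\begin{enumerate}
\item[(a)] For every $\Delta\ge3$, it is NP-complete to decide whether a
bipartite graph $G$ with maximum degree $\Delta$ satisfies $\cf(G)=\Delta+1$.
\item[(b)] There is $c_0>0$ such that, for every sufficiently large multiple
$\Delta$ of $3$, it is NP-hard to approximate $\cf$ within an additive error
$c_0$ on $\Delta$-regular bipartite graphs.
\end{enumerate}
\end{theorem}
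The integral analogue of~(a) is due to McDiarmid and
S\'anchez-Arroyo~\cite{MSA}, and we use their gadget. We know of no earlier
determination of the complexity of $\cf$.

The proofs of Theorems~\ref{thm-approx} and~\ref{thm-exact} follow the
outline of Kilakos and Reed~\cite{KiRe}: first choose an independent set,
then apply Edmonds' theorem to the rest of the graph. Deleting the
independent set disturbs the degrees, and this is what costs one color in
Theorem~\ref{thm-kr}. We remove the disturbance by diffusing it along a
signed random walk. A greedy completion and a convexity argument then turn
the approximate result into an exact one.

All our results are fractional. They do not settle
Conjecture~\ref{conj-tcc} for small $\Delta$, and we have not been able to
prove the following integral version of Theorem~\ref{thm-exact}.
\begin{conjecture}
For every $\delta>0$ there is $K$ such that every graph satisfying the
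hypotheses of Theorem~\ref{thm-exact} has a total coloring with $\Delta+1$
colors.
\end{conjecture}

\section{Definitions and notation}
All graphs are finite and simple. The \emph{elements} of a graph $G=(V,E)$
are its vertices and edges. A \emph{total independent set} is a set
$S\cup M$, where $S$ is an independent set of vertices and $M$ is a matching
of $G-S$. It \emph{covers} the vertices of $S$ and the ends of the edges of
$M$. It is \emph{perfect} if it covers every vertex.

A \emph{fractional $k$-total coloring} gives nonnegative weights, with sum
$k$, to the total independent sets so that the sets containing any given
element have total weight at least $1$. By deleting elements from the sets,
this total can be made exactly $1$ for every element; the coloring is then
\emph{exact}. The least possible $k$ is $\cf(G)$. Equivalently,
$\cf(G)\le k$ if some random total independent set contains each element
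with probability at least $1/k$. We have $\cf(G)\ge\Delta+1$, and $\cf$ does
not increase on passing to a subgraph.

For $X\subseteq V$, let $E[X]$ be the set of edges with both ends in $X$ and
$\partial X$ the set of edges with exactly one end in $X$. If $G$ is
$\Delta$-regular and $K$-sparse, then
\begin{equation}\label{eq-exp}
|\partial X|\ge K|X|\qquad\text{whenever $|X|\le K\Delta$.}
\end{equation}
For a $\Delta$-regular graph with adjacency matrix $A$, we set
\[
p:=\frac1{\Delta+1},\qquad
P:=\frac12\Bigl(\mathrm{Id}+\frac A\Delta\Bigr),\qquad
Q:=\mathrm{Id}-P=\frac12\Bigl(\mathrm{Id}-\frac A\Delta\Bigr).
\]
The matrix $P$ is symmetric and stochastic, with eigenvalues in $[0,1]$.
Each entry of $Q^i$ is at most the corresponding entry of $P^i$ in absolute
value. For $f\in\mathbb R^V$, we write $\|f\|$ for the Euclidean norm and set
\[
\En(f):=\sum_{uv\in E}(f(u)-f(v))^2=\Delta\|f\|^2-\langle f,Af\rangle.
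\]

A vector $z\in\mathbb R^{V\cup E}$ is \emph{balanced} if
$z_v+\sum_{e\ni v}z_e=1$ for every vertex $v$. It is \emph{admissible} if,
in addition, all its entries lie in $[p/2,3p/2]$. The constant vector
$\bar p$ with entries $p$ is admissible.

Let $S$ be a random independent set, and let
$\sigma_v:=\one_{v\in S}-\Prob(v\in S)$. We say that $S$ is
\emph{$C$-dispersed} if
\begin{equation}\label{eq-disp}
\E\,\langle a,\sigma\rangle^2\le
C\Bigl(\frac{\|a\|^2}{\Delta}+\|a\|_\infty^2\Bigr)
\qquad\text{for all $a\in\mathbb R^V$.}
\end{equation}
It is \emph{strongly $C$-dispersed} if, for each vertex $s$,
inequality~\eqref{eq-disp} also holds with $\E$ replaced by
$\E[\,\cdot\mid s\in S]$, the vector $\sigma$ being unchanged.

We use the Efron--Stein inequality~\cite[Theorem 3.1]{BLM} in the following
form. If $F$ is a function of independent random variables, and $F_i$ is any
function of all of them but the $i$th, then $\Var F\le\sum_i\E(F-F_i)^2$.
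Our other tool is Edmonds' description of the matching polytope~\cite{Edm}.
\begin{theorem}\label{thm-edm}
Let $x$ be a nonnegative function on the edges of a graph. Suppose that
$\sum_{e\ni v}x_e\le1$ for every vertex $v$, and that $2x(E[X])\le|X|-1$ for
every vertex set $X$ of odd size. Then some random matching contains each
edge $e$ with probability $x_e$.
\end{theorem}

\section{The regular case}\label{sec-reg}
We first show that a random walk on a $K$-sparse graph spreads out in a
small multiple of $\Delta$ steps. Cheeger's inequality is too weak for this,
since it is quadratic in the expansion $K/\Delta$. On sets of $O(\Delta)$
vertices a linear bound holds.
\begin{lemma}\label{lem-eig}
Let $1\le L\le K$ be integers, and let $G$ be $\Delta$-regular and
$K$-sparse. If $f\in\mathbb R^V$ is nonzero on at most $L\Delta$ vertices,
then $\En(f)\ge\eta\|f\|^2$, where $\eta:=K/(2560L^3)$.
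\end{lemma}
\begin{proof}
We may assume $f\ne0$. Let $Y$ be the support of $f$ and $\lambda$ the
largest eigenvalue of $G[Y]$. It suffices to show that
$\Delta-\lambda\ge\eta$. Since $K\le\Delta$, we may assume
$\lambda\ge3\Delta/4$. Let $\varphi$ be a nonnegative eigenvector for
$\lambda$ with maximum entry $1$, extended by $0$ outside $Y$. Then
\[
\En(\varphi)=(\Delta-\lambda)\|\varphi\|^2\le(\Delta-\lambda)L\Delta.
\]
The values of $\varphi$ on the neighbors of a vertex attaining the maximum
sum to $\lambda\ge3\Delta/4$. Hence $\varphi\ge1/2$ on at least $\Delta/2$
vertices.

Set $\kappa:=1/(16L)$ and split $(0,1/2]$ into $2L$ intervals of length
$4\kappa$. One of them, say $J=(\theta-2\kappa,\theta+2\kappa]$, contains
the values of at most $\Delta/2$ vertices. Call an edge $uv$ \emph{long} if
$|\varphi(u)-\varphi(v)|\ge\kappa$. The number $m$ of long edges is at most
$256L^2\En(\varphi)$.

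Let $Z:=\{v:|\varphi(v)-\theta|<\kappa\}$. Each vertex of $Z$ has at least
$\Delta/2$ neighbors with value outside $J$, and so meets at least
$\Delta/2$ long edges. Therefore $\Delta|Z|\le4m$. Let
$X:=\{v:\varphi(v)>\theta\}$, so $\Delta/2\le|X|\le L\Delta$. Every edge of
$\partial X$ is long or has an end in $Z$. By~\eqref{eq-exp},
\[
K\Delta/2\le|\partial X|\le5m\le1280L^3\Delta(\Delta-\lambda).\qedhere
\]
\end{proof}

The passage from such an eigenvalue bound to a bound on the walk is Nash's
argument, in the form used for the spectral profile~\cite{GMT}.
\begin{lemma}\label{lem-walk}
Let $\beta\in(0,1)$. If $K$ is large enough and $G$ is $\Delta$-regular and
$K$-sparse, then there is a positive integer $t\le\beta\Delta$ such that
every entry of $P^tA$ is at most $\beta$.
\end{lemma}
\begin{proof}
Fix an integer $L\ge9/\beta^2$. Let $K\ge L$, let $\eta$ be as in
Lemma~\ref{lem-eig}, and set $\tau:=1/(L\Delta)$. Let $f_0$ be a column of
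$A/\Delta$, and let $f_i:=P^if_0$. Each $f_i$ is a probability vector with
entries at most $1/\Delta$, and $\|f_i\|$ does not increase with $i$.

The vector $\varphi:=\max\{f_i-\tau,0\}$ is nonzero on at most $L\Delta$
vertices. It satisfies $\En(\varphi)\le\En(f_i)$ and
$\|\varphi\|^2\ge\|f_i\|^2-2\tau$. So, as long as $\|f_i\|^2\ge4\tau$,
Lemma~\ref{lem-eig} gives
\[
\|f_{i+1}\|^2\le\langle f_i,Pf_i\rangle
=\|f_i\|^2-\frac{\En(f_i)}{2\Delta}
\le\Bigl(1-\frac\eta{4\Delta}\Bigr)\|f_i\|^2.
\]
As $\|f_0\|^2=1/\Delta$, we obtain $\|f_i\|^2\le4\tau$ for all
$i\ge t_1:=\lceil4\Delta\ln L/\eta\rceil$. For these $i$, the
Cauchy--Schwarz inequality bounds each entry of $Af_i/\Delta$ by
$\|f_i\|/\sqrt\Delta\le2/(\sqrt L\Delta)$. Since
$f_{i+1}=(f_i+Af_i/\Delta)/2$, for $t:=t_1+L$ we have
\[
\Delta\|f_t\|_\infty\le2^{-L}+2/\sqrt L\le\beta.
\]
Finally, $t/\Delta\le4\ln L/\eta+(L+1)/K$, which is at most $\beta$ for
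large $K$.
\end{proof}

The next lemma is the core of the paper. It extends a dispersed independent
set by a matching whose edge probabilities are correct up to a relative
error $O(\varepsilon/\Delta)$.
\begin{lemma}\label{lem-main}
For all $C\ge1$ and $\varepsilon\in(0,1)$, the following holds when $K$ is
large enough. Let $G$ be $\Delta$-regular and $K$-sparse, let $z$ be
admissible, and let $S$ be a $C$-dispersed random independent set with
$\Prob(v\in S)=z_v$ for all $v$. Then $S$ extends to a random total
independent set $S\cup M$ such that
\begin{enumerate}
\item[(i)] $\Prob(e\in M)\ge z_e-\varepsilon/\Delta^2$ for every edge $e$;
\item[(ii)] every vertex is uncovered with probability at most
$\varepsilon/\Delta$;
\item[(iii)] if $S$ is strongly $C$-dispersed, then (ii) also holds
conditionally on $s\in S$, for every vertex $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\xi:=\varepsilon/30$. Choose $T\ge128C/\xi$, and then $\beta>0$ so
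small that $\sqrt{8C\beta}\le\xi/4$ and that $\gamma:=\beta T$ satisfies
$36C\gamma\le\xi/4$. Let $K\ge12T+12$ be large enough for
Lemma~\ref{lem-walk}, and let $t$ be given by that lemma. Note that
$\Delta\ge K\ge28/\xi$. We write $\E'$ for either $\E$ or, if $S$ is
strongly dispersed, any of the expectations $\E[\,\cdot\mid s\in S]$.

\medskip\noindent\emph{The weights.}
For each edge $uv$, set $b_{uv}:=z_{uv}(1+z_u+z_v)$, so that
$1/3\le\Delta b_{uv}\le2$. For each vertex $v$, let
\[
j_v:=|N(v)\cap S|\qquad\text{and}\qquad
h_v:=\sum_{u\in N(v)}\Delta b_{uv}\sigma_u.
\]
Thus $h_v/\Delta$ is the weight that $v$ loses when $S$ is deleted, minus
its mean. We have $\E h_v=0$ and $h_v\ge j_v/3-3$, and \eqref{eq-disp} gives
$\E'h_v^2\le8C$. In particular $\E'j_v\le3\sqrt{8C}+9\le18C$.

We truncate $h$ and center it again, setting
\[
y_v:=\min\{h_v,T\}-\E\min\{h_v,T\}.
\]
Since $0\le h_v-\min\{h_v,T\}\le h_v^2/T$, we have
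\begin{equation}\label{eq-y}
\E y_v=0,\qquad|y_v|\le T+1,\qquad\E'|y_v-h_v|\le16C/T.
\end{equation}
Now define
\[
g:=\frac1{2\Delta}\sum_{i=0}^{t-1}Q^iy\qquad\text{and}\qquad
x_{uv}:=b_{uv}+\frac{g_u+g_v}{\Delta}\quad(uv\in E).
\]
Then $\E g=0$, and $\|g\|_\infty\le t(T+1)/(2\Delta)\le\gamma\le1/24$ for
every outcome of $S$. Hence
\begin{equation}\label{eq-x}
\frac1{4\Delta}\le x_{uv}\le\frac3\Delta.
\end{equation}
Because $g+Ag/\Delta=2(\mathrm{Id}-Q)g=(y-Q^ty)/\Delta$, every vertex $v$
satisfies
\begin{equation}\label{eq-full}
\sum_{u\in N(v)}x_{uv}=\sum_{u\in N(v)}b_{uv}+\frac{y_v-(Q^ty)_v}{\Delta}
\le1+\frac{3T}{\Delta}.
\end{equation}
The inequality uses $\sum_ub_{uv}=1-z_v^2+\sum_uz_{uv}z_u\le1+3p/2$, which
holds as $z$ is balanced.

\medskip\noindent\emph{The error at a vertex.}
Subtracting from~\eqref{eq-full} the edges that join $v$ to $S$ gives
\begin{align*}
\sum_{u\in N(v)\setminus S}x_{uv}
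={}&\sum_{u\in N(v)}b_{uv}(1-z_u)+\frac{y_v-h_v-(Q^ty)_v}{\Delta}\\
&-\frac1\Delta\sum_{u\in N(v)\cap S}(g_u+g_v).
\end{align*}
The first sum on the right equals $1-z_v^2-\sum_uz_{uv}z_u(z_u+z_v)$, which
is within $7/\Delta^2$ of $1$. Therefore
\begin{equation}\label{eq-r}
\Bigl|\sum_{u\in N(v)\setminus S}x_{uv}-1\Bigr|\le\frac{r_v}{\Delta},
\end{equation}
where
\[
r_v:=\frac7\Delta+|y_v-h_v|+|(Q^ty)_v|+2\gamma j_v.
\]
Write $(Q^th)_v=\langle a,\sigma\rangle$. The deterministic vector $a$
satisfies $|a_u|\le2(P^tA)_{vu}$ for all $u$. So $\|a\|_\infty\le2\beta$ by
Lemma~\ref{lem-walk}, and $\sum_u|a_u|\le2\Delta$. By~\eqref{eq-disp}, we
get $\E'|(Q^th)_v|\le\sqrt{8C\beta}$. By~\eqref{eq-y}, we also have
$\E'|(Q^t(y-h))_v|\le16C/T$. Altogether,
\begin{equation}\label{eq-Er}
\E'r_v\le\frac7\Delta+\frac{32C}{T}+\sqrt{8C\beta}+36C\gamma\le\xi.
\end{equation}

\medskip\noindent\emph{The matching.}
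For each edge $uv$ of $G-S$, set
\[
x'_{uv}:=\Bigl(1-\frac1{K\Delta}\Bigr)
\max\Bigl\{0,\,1-\frac{r_u+r_v}{\Delta}\Bigr\}\,x_{uv}.
\]
We check the conditions of Theorem~\ref{thm-edm} for $x'$ in $G-S$.
By~\eqref{eq-r}, the sum of $x'$ at each vertex is at most $1-1/(K\Delta)$.
This also gives $2x'(E[X])\le|X|-1$ when $|X|>K\Delta$. If
$1\le|X|\le\Delta/3$, then $2x(E[X])\le3|X|(|X|-1)/\Delta\le|X|-1$. In the
remaining range $\Delta/3<|X|\le K\Delta$, we use~\eqref{eq-full},
\eqref{eq-x} and~\eqref{eq-exp}, with $\partial X$ taken in $G$, to obtain
\[
2x(E[X])\le|X|\Bigl(1+\frac{3T}\Delta\Bigr)-\frac{K|X|}{4\Delta}
\le|X|-\frac{3|X|}{\Delta}\le|X|-1.
\]
Since $x'\le x$, all the conditions hold. Given $S$, let $M$ be a random
matching of $G-S$ with edge probabilities $x'$.

By~\eqref{eq-x}, each edge $uv$ of $G-S$ satisfies
\begin{equation}\label{eq-loss}
x_{uv}-x'_{uv}\le\frac3{\Delta^2}\Bigl(\frac1K+r_u+r_v\Bigr),
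\end{equation}
and the $\E'$-expectation of the right side is at most $9\xi/\Delta^2$
by~\eqref{eq-Er}. As $S$ is independent, the indicator that $uv$ lies in
$G-S$ is $1-\one_{u\in S}-\one_{v\in S}$. Using $\E g=0$, we find
\[
\E\bigl[x_{uv}(1-\one_{u\in S}-\one_{v\in S})\bigr]
\ge z_{uv}\bigl(1-(z_u+z_v)^2\bigr)-\frac{2\gamma(z_u+z_v)}{\Delta}
\ge z_{uv}-\frac{7\xi}{\Delta^2}.
\]
Together with~\eqref{eq-loss}, this proves~(i).

Finally, by~\eqref{eq-r} and~\eqref{eq-loss}, the probability given $S$ that
$v$ is uncovered is at most
\[
\frac{r_v}{\Delta}+\frac3{\Delta^2}\sum_{u\in N(v)}
\Bigl(\frac1K+r_u+r_v\Bigr).
\]
The $\E'$-expectation of this quantity is at most $10\xi/\Delta$, which
proves~(ii) and~(iii).
\end{proof}

It remains to supply dispersed independent sets. The first is the one from
the standard proof of the Caro--Wei bound.
\begin{lemma}\label{lem-s1}
Every $\Delta$-regular graph with $\Delta\ge1$ has a $4$-dispersed random
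independent set containing each vertex with probability $p$.
\end{lemma}
\begin{proof}
Order the vertices uniformly at random, and let $S$ consist of those that
precede all their neighbors. Then $\Prob(v\in S)=p$. If $u$ and $v$ are
adjacent, then $\E\sigma_u\sigma_v<0$. Suppose they are distinct and
nonadjacent, with $c=(A^2)_{uv}$ common neighbors. If both are in $S$, then
one of them comes first among the $2\Delta+2-c$ vertices of $N[u]\cup N[v]$.
Hence $\Prob(u,v\in S)=2p/(2\Delta+2-c)$, and
\[
\E\sigma_u\sigma_v=\frac{p^2c}{2\Delta+2-c}\le\frac{p^2c}{\Delta}.
\]
So, for $a\ge0$,
\[
\E\langle a,\sigma\rangle^2\le p\|a\|^2+\frac{p^2}{\Delta}\langle a,A^2a\rangle
\le2p\|a\|^2.
\]
Splitting a general $a$ into its positive and negative parts gives the bound
$4p\|a\|^2$.
\end{proof}

When neighborhoods are not nearly complete, a second greedy round creates
room to vary the vertex probabilities.
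\begin{lemma}\label{lem-s2}
For $\delta\in(0,1]$, set $\rho:=\delta/1024$. There is $C$ such that the
following holds for large $\Delta$. Let $G$ be $\Delta$-regular, with every
neighborhood spanning at most $(1-\delta)\binom\Delta2$ edges, and let
$z_v\in[p/2,(1+\rho)p]$ for each vertex $v$. Then there is a strongly
$C$-dispersed random independent set $S$ with $\Prob(v\in S)=z_v$ for all
$v$.
\end{lemma}
\begin{proof}
Set $\lambda:=\ln(1/\rho)>1$ and assume $\Delta\ge2\lambda$. Give the
vertices independent uniform labels in $[0,1]$, and compare vertices by
their labels. A vertex is \emph{active} if its label is at most
$\lambda/\Delta$. Let $S_1$ be the set of active vertices with no smaller
neighbor. Let $S_2\supseteq S_1$ be the set of active vertices all of whose
smaller neighbors have a neighbor in $S_1$.

The set $S_2$ is independent. Indeed, let $u<v$ be adjacent and both in
$S_2$. Since $v\in S_2$, the vertex $u$ has a neighbor $w\in S_1$, and
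$w<u$. Since $u\in S_2$, the vertex $w$ has a neighbor in $S_1$, which is
impossible.

We have
\[
\Prob(v\in S_1)=\int_0^{\lambda/\Delta}(1-x)^\Delta\,dx
\ge p(1-e^{-\lambda})=p(1-\rho).
\]
There are at least $\delta\Delta(\Delta-1)$ paths $vuw$ with $w\notin N[v]$.
For each, consider the event that $w<u<v$, that these three labels are at
most $1/\Delta$, and that all other vertices of $N(v)\cup N(u)\cup N(w)$
have labels greater than $1/\Delta$. Its probability is at least
$(1-1/\Delta)^{3\Delta}/(6\Delta^3)\ge1/(384\Delta^3)$. These events are
disjoint, and each implies $v\in S_2\setminus S_1$. Hence
\[
\Prob(v\in S_2)\ge p(1-\rho)+\delta p/512=(1+\rho)p.
\]
Let $S$ be obtained by keeping each $v\in S_2$ according to an independent
coin with success probability $z_v/\Prob(v\in S_2)$.

For an active vertex $v$, let $B(v)$ be the ball of radius $3$ around $v$ in
the subgraph induced by the active vertices. For an inactive vertex, let
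$B(v):=\emptyset$. Both $|B(v)|^2$ and $\sum_{w\in B(v)}|B(w)|$ are at most
$49$ times the number of connected sets of at most $7$ active vertices
containing $v$. The graph $G$ has at most $(i-1)!\,\Delta^{i-1}$ connected
sets of size $i$ containing $v$. So both quantities have expectation at most
$C_0/\Delta$, where $C_0$ depends only on $\lambda$.

Let $F:=\sum_{v\in S}a_v$, and let $F_w$ be the value of $F$ when $w$ is
made inactive. Then $F_w$ does not depend on the label or the coin of $w$,
and $|F-F_w|\le\sum_{v\in B(w)}|a_v|$. By the Efron--Stein and
Cauchy--Schwarz inequalities,
\[
\Var F\le\E\sum_w|B(w)|\sum_{v\in B(w)}a_v^2
=\sum_va_v^2\,\E\sum_{w\in B(v)}|B(w)|\le\frac{C_0\|a\|^2}{\Delta}.
\]
Now fix a vertex $s$. The variable $F_s$ is independent of the label of $s$,
and it equals $F$ when $s$ is inactive, which has probability at least
$1/2$. Hence $\E(F_s-\E F)^2\le2\Var F$. Consequently,
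\begin{align*}
\E\bigl[(F-\E F)^2\one_{s\in S}\bigr]
&\le\frac{2\lambda}{\Delta}\,\E(F_s-\E F)^2+2\|a\|_\infty^2\,\E|B(s)|^2\\
&\le\frac{4\lambda C_0\|a\|^2}{\Delta^2}+\frac{2C_0\|a\|_\infty^2}{\Delta}.
\end{align*}
Dividing by $\Prob(s\in S)\ge1/(4\Delta)$ completes the proof.
\end{proof}

We can now treat regular graphs.
\begin{lemma}\label{lem-reg}
Theorems~\ref{thm-approx} and~\ref{thm-exact} hold for regular graphs.
\end{lemma}
\begin{proof}
For Theorem~\ref{thm-approx}, assume $\varepsilon\le1$. Apply
Lemma~\ref{lem-main}, with $\varepsilon/8$ in place of $\varepsilon$, to
$z=\bar p$ and the set given by Lemma~\ref{lem-s1}. Each element is chosen
with probability at least $p-\varepsilon/(8\Delta^2)$, and this is at least
$1/(\Delta+1+\varepsilon)$.

For Theorem~\ref{thm-exact}, assume $\delta\le1$ and let $\rho$ and $C$ be
as in Lemma~\ref{lem-s2}. Take $K$ large enough for that lemma (recall that
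$\Delta\ge K$) and for Lemma~\ref{lem-main} with $\varepsilon:=\rho/12$. Let
$\Pi$ be the convex hull of the characteristic vectors of the perfect total
independent sets. All points of $\Pi$ are balanced. Let $\mathcal B$ be the
set of balanced vectors $z$ with $\|z-\bar p\|_\infty\le\rho p$. We claim
that
\begin{equation}\label{eq-claim}
\text{for each $z\in\mathcal B$ there is $z'\in\Pi$ with
$\|z-z'\|_\infty\le\rho p/2$.}
\end{equation}

Let $S\cup M$ be given by Lemmas~\ref{lem-s2} and~\ref{lem-main} for $z$,
and let $Z$ be the set of vertices it leaves uncovered. The probabilities of
a vertex and of its incident edges sum to at most $1$, and $z$ is balanced.
So Lemma~\ref{lem-main}(i) implies
$|\Prob(e\in M)-z_e|\le\varepsilon/\Delta$ for every edge $e$.

We make $S\cup M$ perfect by treating the vertices $v\in Z$ one at a time.
If $v$ has a neighbor $s$ in the current set, replace $s$ by the edge $vs$.
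Otherwise, add $v$ to the set. Each step preserves total independence,
covers $v$, and uncovers nothing.

No edge is removed, and an element is added only if it is a vertex of $Z$ or
an edge with an end in $Z$. By Lemma~\ref{lem-main}(ii), this happens with
probability at most $2\varepsilon/\Delta$. A vertex $s\in S$ is removed only
if it has a neighbor in $Z$. By Lemma~\ref{lem-main}(iii), this happens with
probability at most
\[
\Prob(s\in S)\sum_{v\in N(s)}\Prob(v\in Z\mid s\in S)\le3p\varepsilon/2.
\]
So the expected characteristic vector $z'\in\Pi$ of the final set satisfies
$\|z-z'\|_\infty\le3\varepsilon/\Delta\le\rho p/2$. This
proves~\eqref{eq-claim}.

Suppose that $\bar p\notin\Pi$. Then there is a linear functional $\psi$
with $\psi(z')<\psi(\bar p)$ for all $z'\in\Pi$. Let $z$ maximize $\psi$ on
$\mathcal B$, and take $z'$ from~\eqref{eq-claim}. The vector
$\bar p+2(z-z')$ lies in $\mathcal B$, so
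$\psi(\bar p)+2\psi(z)-2\psi(z')\le\psi(z)$. This gives
\[
\psi(z)\le2\psi(z')-\psi(\bar p)<\psi(\bar p),
\]
which contradicts $\bar p\in\mathcal B$. Hence $\bar p\in\Pi$, that is,
$\cf(G)=\Delta+1$.
\end{proof}

\section{The general case}
We pass to a regular supergraph by a standard construction, which is also
used in~\cite{KKS}.
\begin{proof}[Proof of Theorems~\ref{thm-approx} and~\ref{thm-exact}]
Let $K_0$ be the constant given by Lemma~\ref{lem-reg} for the theorem in
question, and set $K:=K_0+2$. Let $G$ satisfy the hypotheses, and let
$k:=\sum_v(\Delta-\deg v)$. We may assume $k\ge1$. Take a $k$-regular graph
$H$ of girth greater than $K\Delta$. Replace each vertex of $H$ by a copy of
$G$, and attach its $k$ edges to that copy so that each vertex $v$ receives
$\Delta-\deg v$ of them. The resulting graph $G'$ is $\Delta$-regular and
contains $G$.

Consider a subgraph of $G'$ with $n\le K\Delta$ vertices. At most
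$(\Delta-K)n/2$ of its edges lie inside copies of $G$. The others form a
forest in $H$ on at most $n$ vertices, so there are fewer than $n$ of them.
Thus $G'$ is $K_0$-sparse. No edge of $H$ lies in a triangle of $G'$, so
each neighborhood spans the same number of edges as in $G$. Now
Lemma~\ref{lem-reg} applies to $G'$, and $\cf(G)\le\cf(G')$.
\end{proof}

\section{The dense case}\label{sec-dense}
We first show that Theorem~\ref{thm-approx} needs its error term, and that
$K$ must grow at least like $1/\varepsilon$. In particular,
Theorem~\ref{thm-exact} fails without its condition on neighborhoods. The
example is a Cartesian product of complete graphs, and the parity argument
is known from its integral total colorings~\cite{KeMa}.
\begin{proposition}
Let $m:=10K+3$ and let $s\ge2m$ be even. The graph $G=K_s\,\square\,K_m$ has
degree $\Delta=s+m-2$, is $K$-sparse, and satisfies
\[
\cf(G)\ge\Delta+1+\frac1m-\frac{m-1}{s}.
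\]
\end{proposition}
\begin{proof}
Call the $m$ copies of $K_s$ \emph{rows}. Let $X$ be a set of at most
$K\Delta\le2Ks$ vertices. At most $4K$ rows contain more than $s/2$ vertices
of $X$; call these rows \emph{heavy}. At most $4K|X|$ edges of $G[X]$ join a
heavy row to a different row. After deleting them, every degree in $G[X]$ is
at most $\max\{s,s/2+m\}=s$. So $G[X]$ has average degree at most
$s+8K\le\Delta-K$.

Take an exact fractional $(\Delta+1+c)$-total coloring, where $c\le1$ by
Theorem~\ref{thm-kr}. Each vertex is left uncovered by sets of total weight
$c$. A total independent set contains at most $m$ vertices. If it contains
exactly $m$, then it leaves a vertex uncovered, since $m$ is odd and $G$ has
even order. Summing over the coloring gives $sm\le(m-1)(s+m)+smc$, as
required.
\end{proof}

The remaining results use the gadget of McDiarmid and
S\'anchez-Arroyo~\cite{MSA}. In a graph with maximum degree $\Delta$, a
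\emph{gadget} is an induced complete bipartite subgraph with parts $U$ and
$W$, where $|U|=\Delta$ and $|W|=\Delta-1$, such that each vertex of $U$ is
incident with one further edge. These $\Delta$ edges are its \emph{ports}.
\begin{lemma}\label{lem-gadget}
In an exact fractional $(\Delta+1+c)$-total coloring, the sets containing at
least one port of a given gadget have total weight at most $1+c\Delta$.
\end{lemma}
\begin{proof}
Let $\alpha$ be this weight. Consider a total independent set that contains
$s$ vertices of $U$ and $\pi$ ports, and leaves $\mu$ vertices of $W$
uncovered. If $s\ge1$, then it contains no vertex of $W$ and at most
$\Delta-s-\pi$ edges between $U$ and $W$, so $\mu\ge s+\pi-1$. In all cases,
therefore, $s\le\mu+\one_{\pi=0}$. Summing over the coloring gives
\[
\Delta\le(\Delta-1)c+(\Delta+1+c-\alpha).\qedhere
\]
\end{proof}

For example, let $3$ divide $\Delta$. Split the ports of one gadget into
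three equal \emph{bundles}, and let each bundle end at its own new vertex.
The ports in a bundle are pairwise adjacent, so Lemma~\ref{lem-gadget} gives
$\cf\ge\Delta+4/3-1/\Delta$. Yet every subgraph of this graph has average
degree less than $\Delta-1/2$. So $\Delta-K$ cannot be replaced by
$\Delta-o(1)$ in Theorem~\ref{thm-approx}. The graph $K_{\Delta,\Delta}$
shows that $K\Delta$ cannot be replaced by $o(\Delta)$.

\begin{proof}[Proof of Theorem~\ref{thm-hard}(a)]
By Carath\'eodory's theorem, a polynomial number of total independent sets
certifies $\cf(G)=\Delta+1$, so the problem is in NP. We reduce from
$q$-colorability, where $q:=\Delta+1$. Given a graph $H$, let
$H':=H\,\square\,K_q$.

For each vertex $a$ of $H'$, take a \emph{chain} of $2\deg_{H'}(a)$ gadgets,
in which consecutive gadgets share a port joining their parts $U$. Designate
one more port of each odd-numbered gadget as a \emph{terminal}. For each
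edge $ab$ of $H'$, add a \emph{connector}: a vertex of degree $2$ incident
with a terminal of the chain of $a$ and a terminal of the chain of $b$. Each
terminal is used once, and all other ports end at new leaves. The resulting
graph $G$ is bipartite and has maximum degree $\Delta$.

Suppose that $G$ has a fractional $q$-total coloring, which we take to be
exact. Apply Lemma~\ref{lem-gadget} with $c=0$. Since each port has weight
$1$, a set of positive weight contains all the ports of a gadget or none of
them. The same then holds for each chain. The chains whose ports it contains
form an independent set of $H'$, because of the connectors. Each chain is
used with weight $1$ and the total weight is $q$. So this independent set
meets each fiber $\{v\}\times K_q$ exactly once, and it defines a proper
$q$-coloring of $H$.

Conversely, let $\varphi\colon V(H)\to\mathbb Z_q$ be a proper coloring.
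Then $(v,i)\mapsto\varphi(v)+i$ properly colors $H'$. Give the color of $a$
to all ports and all vertices of the parts $W$ in the chain of $a$. Give
each connector a color different from those of its two edges.

Next, treat the gadgets of each chain in order. Identify the $\Delta$ colors
other than that of the chain with $\mathbb Z_\Delta$, and choose a bijection
$f\colon U\to\mathbb Z_\Delta$ to color $U$. At most two vertices of $U$
have a colored neighbor outside the gadget, one each. As $\Delta\ge3$, we
can choose $f$ to avoid the colors of these neighbors. Index $W$ by
$\mathbb Z_\Delta\setminus\{0\}$, and give the edge $uj$ the color $f(u)+j$.
Color the leaves last. This is a total coloring of $G$ with $q$ colors.
\end{proof}

For part~(b) we use the gap version of Holyer's theorem~\cite{Hol}, which
follows from the PCP theorem; see Petrank~\cite{Pet}.
\begin{theorem}\label{thm-gap}
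There is $\eta>0$ such that it is NP-hard to distinguish $3$-edge-colorable
cubic graphs from cubic graphs in which any three matchings together contain
at most a $(1-\eta)$ fraction of the edges.
\end{theorem}
\begin{proof}[Proof of Theorem~\ref{thm-hard}(b)]
Let $\Delta=3b\ge6$, and let $F$ be a cubic graph with $m$ edges. Take the
elements of $E(F)\cup(V(F)\times\mathbb Z_3)$ as \emph{outer vertices}. For
each edge $e=uv$ of $F$ and each $i\in\mathbb Z_3$, add a gadget $B_{e,i}$
with three bundles of $b$ ports, ending at $e$, $(u,i)$ and $(v,i)$
respectively. Each outer vertex receives three bundles, so the resulting
graph $G$ is $\Delta$-regular and bipartite.

Suppose first that $\varphi\colon E(F)\to\mathbb Z_3$ is a proper edge
coloring. Give $B_{e,i}$ the \emph{type} $i-\varphi(e)$. Each outer vertex
is joined to one gadget of each type. For each $j\in\mathbb Z_3$, we
distribute weight $b$ according to the following random total independent
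set, where all choices within a gadget are uniform.
\begin{itemize}
\item In a gadget of type $j$, take one port from each bundle, three
vertices of $W$, and a matching of $\Delta-4$ edges on the remaining
vertices of the gadget.
\item In every other gadget, choose $s\in\{1,2\}$, and take $s$ vertices of
$U$ and a matching of $\Delta-s$ edges on the remaining vertices of the
gadget.
\end{itemize}
We also distribute weight $\omega:=4\Delta/(3(\Delta-1))\ge1$ according to
the set consisting of all outer vertices and a uniformly random matching of
$\Delta-1$ edges inside each gadget.

In each gadget, the ports, the vertices of $U$ and the vertices of $W$ each
receive total weight $\Delta$. The edges between $U$ and $W$ receive total
weight
\[
b(\Delta-4)+2b(\Delta-3/2)+\omega(\Delta-1)=\Delta(\Delta-1).
\]
By symmetry, each of these totals is shared equally, so every element has
weight at least $1$. Hence
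\[
\cf(G)\le\Delta+\omega\le\Delta+\frac43+\frac2\Delta.
\]

Suppose now that any three matchings of $F$ contain at most $(1-\eta)m$
edges. Take an exact fractional $(\Delta+1+c)$-total coloring of $G$, where
$c\le1$ by Theorem~\ref{thm-kr}. A total independent set contains at most
one port from each bundle. Call a gadget \emph{full} in the set if the set
contains three of its ports. The ports of a gadget have total weight
$\Delta$, so by Lemma~\ref{lem-gadget} each gadget is full in sets of total
weight at least $\Delta-2(1+c\Delta)$.

Gadgets that are full in the same set share no outer vertex. So the three
sets $\{e:B_{e,i}\text{ is full}\}$, for $i\in\mathbb Z_3$, are disjoint
matchings of $F$, and at most $(1-\eta)m$ gadgets are full. Summing over the
$3m$ gadgets gives
\[
3m(\Delta-2-2c\Delta)\le(1-\eta)m(\Delta+2).
\]
It follows that
\[
\cf(G)\ge\Delta+\frac43+\frac\eta6-\frac4{3\Delta}.
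\]
For large $\Delta$, the bounds in the two cases differ by at least $\eta/7$.
By Theorem~\ref{thm-gap}, the statement holds with $c_0:=\eta/15$.
\end{proof}

\end{document}
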